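\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\frakh}{{\mathfrak h}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\LMO}{Z^{\mathrm{LMO}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{SPHERE}{Homology Sphere Theorem}
\newtheorem*{BOUNDED}{Bounded Homology Theorem}
\newtheorem*{SPLICE}{Splicing Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Vassiliev invariants that surgeries and splices do not determine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
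A knot in $S^3$ is determined by the homology spheres obtained from it by Dehn surgery. We show that the finite type version of this statement is false. In every order $d\ge 8$ there is a Vassiliev invariant $v$ such that, for any $N$, some knot has $v\neq0$ while all of its $1/q$-surgeries have the same LMO invariant as $S^3$ up to degree $N$. The proof deforms the Kontsevich integral along a diagrammatic vector field tangent to spheres, which no Gaussian integral can notice.

A second deformation, built from a connected version of the Jacobian determinant, gives a similar result for all surgeries whose first homology has bounded order. We also treat splices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Knot invariants from surgery}\label{sec:intro}
Let $K$ be an oriented knot in $S^3$, and let $K(p/q)$ be the result of Dehn surgery on $K$ with slope $p/q$. The manifolds $K(1/q)$ are integral homology spheres, and they remember $K$ very well. By Property P \cite{KM}, none of them is $S^3$ if $K$ is knotted and $q\ne0$. By a theorem of Lackenby \cite{La}, once $|q|$ is large enough the single oriented manifold $K(1/q)$ determines the knot type of $K$, up to its orientation.

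Knots and homology spheres each have a theory of finite type invariants. Over $\QQ$ the universal invariant of knots is the Kontsevich integral $Z$ \cite{Ko,BN}. The universal invariant of homology spheres is the Le--Murakami--Ohtsuki invariant $\LMO$ \cite{LMO,Le}, which is also defined for rational homology spheres. Surgery turns invariants of the second kind into invariants of the first. The oldest example is Casson's formula, which recovers the Vassiliev invariant of order $2$ from $K(1)$. One may ask whether every Vassiliev invariant can be recovered in some such way.

To allow any method of recovery, we say that a knot invariant $v$ is \emph{determined by} a set $R$ of non-zero slopes if there is an integer $N$ with the following property:
\begin{quote}
if $\LMO(K(r))$ and $\LMO(K'(r))$ agree up to degree $N$ for all $r\in R$, then $v(K)=v(K')$.
\end{quote}
This covers every function, linear or not, of finitely many LMO coefficients of surgeries with slopes in $R$. The degree $N$ may be far larger than the order of $v$.

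\subsection{Elementary calculus}
Our counterexamples come from two facts about vector fields in Euclidean space.

\begin{itemize}
\item \emph{Gaussians do not notice motion along spheres.} Suppose that $x\cdot V=0$. Transporting a density $G$ along $V$ changes none of the integrals $\int G\,e^{-|x|^2/2a}\,dx$, whatever the variance $a$.

\item \emph{A determinant with a repeated row is zero.} Given functions $f_1,\dots,f_{m-1}$ and an alternating $m$-form $\kappa$, the vector field
\[
V=\kappa(\nabla f_1,\dots,\nabla f_{m-1},\,\cdot\,)
\]
annihilates every $f_i$. This is the construction behind Nambu mechanics \cite{Na}.
\end{itemize}

The LMO invariant of a surgery is a formal Gaussian integral whose variance is set by the slope, so these facts can control infinitely many slopes at once. The difficulty is that the deformed series must still look like the invariant of a knot. For that, $V$ has to be a sum of \emph{connected} Jacobi diagrams, and the obvious examples, such as $|x|^2\nabla f-(x\cdot\nabla f)x$, are not.

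\subsection{Surgeries and splices: main results}
All invariants below take rational values. A knot invariant is \emph{additive} if it is additive under connected sum; in particular it then vanishes on the unknot.

\begin{SPHERE}
For every $d\ge8$ there is an additive Vassiliev invariant $v$ of order $d$ with the following property. For every knot $K_0$ and every $N$ there is a knot $K$ such that
\begin{enumerate}
\item $K$ and $K_0$ have the same Vassiliev invariants of order less than $d$, but $v(K)\ne v(K_0)$;
\item for every integer $q\neq0$, $\LMO(K(1/q))$ and $\LMO(K_0(1/q))$ agree up to degree $N$.
\end{enumerate}
\end{SPHERE}

Take $K_0$ to be the unknot. Then an invariant of order $8$ shows that $K$ is knotted, and yet no finite type invariant of degree at most $N$ tells any of the homology spheres $K(1/q)$ from $S^3$.

The same failure persists if we allow any bounded amount of homology.

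\begin{BOUNDED}
For every $P\geq1$ there is an additive Vassiliev invariant which is not determined by the set of all slopes $p/q$ with $1\le |p|\le P$.
\end{BOUNDED}

The other standard way of closing up a knot exterior to a homology sphere is to \emph{splice} it to a second knot exterior, exchanging meridians and longitudes.

\begin{SPLICE}
There is an additive Vassiliev invariant $v$ of order $17$ with the following property. For every knot $K_0$ and every $N$ there is a knot $K$ with $v(K)\ne v(K_0)$ such that, for every knot $J$ in a homology sphere, the splices of $J$ with $K$ and with $K_0$ have the same LMO invariant up to degree $N$.
\end{SPLICE}

These results have two limits. First, $K$ depends on $N$: we do not produce two knots whose surgeries agree in all degrees. Second, the order of the invariant in the Bounded Homology Theorem grows with $P$. We have not been able to decide whether every Vassiliev invariant is determined by the set of \emph{all} non-zero slopes.

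Knot invariants obtained by surgery from finite type invariants of homology spheres were studied by Garoufalidis \cite{Ga}, and related to the Alexander polynomial by Garoufalidis and Habegger \cite{GH}. Lescop \cite{Les} described their dependence on the slope. The closest earlier work is that of Ito \cite{It}, who expanded the rational surgery formula of Bar-Natan and Lawrence \cite{BL} to obtain constraints on the Vassiliev invariants of knots with prescribed surgeries. Those results show what can be recovered from surgeries. We know of no earlier example of a Vassiliev invariant that cannot be recovered from the homology sphere surgeries.

Our proofs use the formula of \cite{BL} and a property of the wheels element proved by Bar-Natan, Le and Thurston \cite{BLT}. Integration by parts for Jacobi diagrams comes from the work of Bar-Natan, Garoufalidis, Rozansky and Thurston on the \AA rhus integral \cite{BGRT}. The Splicing Theorem is much easier than the other two. It rests on Vogel's zero divisor \cite{Vo}, used in the way that Patureau-Mirand used it for the hair map \cite{PM}.

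\subsection{Plan of the paper}
Section~\ref{sec:prelim} fixes notation and sets up vector calculus for diagrams. Section~\ref{sec:surgery} reduces each theorem to the construction of a linear operator on diagrams. The operators for the two surgery theorems are built in Sections~\ref{sec:sphere} and~\ref{sec:bounded}. Section~\ref{sec:splice} deals with splices.

\section{Preliminaries on Jacobi diagrams}\label{sec:prelim}

Our general reference is \cite{BN}.

\subsection{Spaces of diagrams}
Let $\cB$ be the rational vector space spanned by uni-trivalent graphs with oriented trivalent vertices, modulo the AS and IHX relations, and completed by degree. The degree is half the number of vertices. The univalent vertices are the \emph{legs}. We allow components without legs; the diagrams with no legs at all span a subalgebra $\cA(\emptyset)$. Disjoint union is the product of $\cB$, and we write it as juxtaposition.

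We write $s$ for the strut, $\theta$ for the theta graph, and $\omega_n$ for the wheel with $n$ legs. Let $\cS\subset\cB$ be the subalgebra of \emph{strutless} series, in which no component is a strut. A tree other than $s$ vanishes by AS. Hence a non-zero strutless diagram of degree $k$ has at least $k$ trivalent vertices.

An \emph{exponential} is an element $e^u$, where $u\in\cS$ is a series of connected diagrams.

Let $\cA$ be the corresponding space of diagrams on an oriented circle, again with closed components allowed, and let $\chi\colon\cB\to\cA$ be the symmetrization map. It is an isomorphism of graded coalgebras. The Kontsevich integral of a zero-framed knot has the form $Z(K)=\chi(e^u)$, where $e^u$ is an exponential and every term of $u$ has a leg.

\subsection{Gluing}
For $F\in\cS$ and $Y\in\cB$, the pairing $\langle F,Y\rangle\in\cA(\emptyset)$ is the sum of the diagrams obtained by matching the legs of $F$ bijectively with those of $Y$. Gluing preserves trivalent vertices, so
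\begin{equation}\label{eq:degree}
\text{up to degree $N$, $\langle F,Y\rangle$ depends only on the part of $F$ of degree at most $2N$.}
\end{equation}
For $C\in\cS$, let $\partial_CF$ be the sum over all ways of gluing every leg of $C$ to a leg of $F$. Then
\begin{equation}\label{eq:adjoint}
\langle\partial_CF,Y\rangle=\langle F,CY\rangle .
\end{equation}
The \emph{Gaussian integral} with variance $a\in\QQ$ is
\[
\langle F\rangle_a=\langle F,e^{as/2}\rangle .
\]
It is the sum over all perfect matchings of the legs of $F$, with a factor $a$ for each pair. Finally, $\Delta F$ is the sum over all ways of gluing together an ordered pair of legs of $F$.

\subsection{Wheels}
The wheels element is
\[
\Omega=\exp\sum_{k\ge1}b_{2k}\omega_{2k},
\qquad\text{where}\qquad
\sum_{k\ge1} b_{2k}z^{2k}=\frac12\log\frac{\sinh(z/2)}{z/2}.
\]
The $b_{2k}$ are non-zero multiples of the Bernoulli numbers $B_{2k}$, so none of them vanishes. Let $\Omega_c$ be obtained from $\Omega$ by multiplying each diagram with $n$ legs by $c^n$. Note that $\Omega_{-c}=\Omega_c$. The pseudo-linearity lemma of \cite[Section~5]{BLT}, applied to the strut, gives
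\begin{equation}\label{eq:eigen}
\Delta\Omega=\tfrac1{24}\,\theta\,\Omega .
\end{equation}

The operator $\partial_\Omega$ preserves degree, and its inverse is $\partial_{\Omega^{-1}}$. Both operators take exponentials to exponentials, because a sum over all gluings of two exponentials is the exponential of the sum over connected gluings. We put
\[
\Upsilon=\chi\circ\partial_\Omega,
\qquad
F(K)=\Upsilon^{-1}Z(K).
\]
Thus $F(K)$ is an exponential. The legless part of $\partial_\Omega F$ is $\langle F,\Omega\rangle$, and so
\begin{equation}\label{eq:vacuum}
\langle F(K),\Omega\rangle=1 .
\end{equation}

\subsection{Vector fields}
A \emph{vector field} is a series of diagrams with one distinguished leg, the \emph{tip}, modulo AS and IHX. The other legs are called \emph{ordinary}. We write $x$ for the strut with one end distinguished. For $f\in\cB$ and vector fields $V$ and $W$ we use four operations.
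\begin{itemize}
\item $\nabla f$ is the sum over all ways of making a leg of $f$ the tip. For example, $\nabla s=2x$.
\item $V\cdot W\in\cB$ is obtained by gluing the two tips. Thus $x\cdot W$ is $W$ with its tip made ordinary.
\item $\Div W\in\cB$, for strutless $W$, is the sum over all ways of gluing the tip to an ordinary leg.
\item $H_f(W)$ is the sum over all ways of gluing the tip of $W$ to one leg of $f$ and making a second leg of $f$ the new tip.
\end{itemize}
Directly from the definitions, $V\cdot\nabla$ is a derivation of $\cB$, and
\begin{align}
\Div(GW)&=\nabla G\cdot W+G\Div W,\label{eq:leibniz}\\
x\cdot H_f(W)&=(n-1)\,\nabla f\cdot W\qquad\text{if $f$ has $n$ legs.}\label{eq:euler}
\end{align}

\begin{lemma}[Integration by parts, compare \cite{BGRT}]\label{lem:parts}
If $W$ is a strutless vector field, then $\langle x\cdot W\rangle_a=a\langle\Div W\rangle_a$.
\end{lemma}

\begin{proof}
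Sort the perfect matchings of the legs of $W$ according to the partner of the tip.
\end{proof}

\subsection{Lie algebras}\label{sec:lie}
To see that a diagram is not zero we evaluate it in $\fsl_M$, with the metric $\tr(xy)$. A diagram becomes an invariant polynomial function of $x\in\fsl_M$, and a vector field becomes an equivariant polynomial vector field. The four operations above become the gradient, the scalar product, the divergence and the Hessian. The pairing becomes $(f,g)\mapsto (f(\partial)g)(0)$.

The strut evaluates to $\tr x^2$. For even $n$, the wheel $\omega_n$ evaluates to $\tr(\ad x)^n$. On the Cartan subalgebra $\frakh$ of diagonal matrices this is
\begin{equation}\label{eq:roots}
\omega_n(x)=2\sum_{\alpha>0}\alpha(x)^n ,
\end{equation}
the sum being over the positive roots.

The polynomial of a diagram has rational coefficients on $\frakh$. By invariance it is real on the Euclidean space of traceless Hermitian matrices. Consequently, if $h\in\cS$ is homogeneous in the number of legs and evaluates to a non-zero polynomial, then $\langle h,h\rangle$ evaluates to a positive number.

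\subsection{Vogel's algebra}\label{sec:vogel}
We need the following facts from \cite{Vo}; see also the summary in \cite{PM}. There is a commutative graded algebra $\Lambda$ of three-legged diagrams. It acts on connected diagrams with a trivalent vertex by insertion at a vertex, and the choice of vertex is immaterial. Inserting a bubble $\omega_2$ into any edge of such a diagram is multiplication by $2t$, where $t\in\Lambda$ is the triangle. In Section~\ref{sec:splice} only, we also use that the connected legless diagrams form a free $\Lambda$-module generated by $\theta$, and that there is a non-zero $r\in\Lambda$ of degree $15$ with $tr=0$.

\section{Surgery}\label{sec:surgery}

\subsection{The surgery formula}
We use the multiplicative normalization of $\LMO$. For knots, the rational surgery formula of Bar-Natan and Lawrence \cite{BL} (see also \cite{It}) reads as follows. If $p\ne0$ and $q>0$ are coprime, then
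\begin{equation}\label{eq:BL}
\LMO(K(p/q))=c_{p,q}\,\bigl\langle F(K)\,\Omega_{1/q}\bigr\rangle_{-q/p},
\end{equation}
where $c_{p,q}\in\cA(\emptyset)$ does not depend on $K$. In this formula the wheels depend on the denominator of the slope. We need a version in which they depend on the numerator.

\begin{lemma}\label{lem:surgery}
There is $c'_{p,q}\in\cA(\emptyset)$, independent of $K$, such that
\[
\LMO(K(p/q))=c'_{p,q}\,\bigl\langle F(K),\ \Omega_{1/p}\,e^{-qs/2p}\bigr\rangle .
\]
\end{lemma}

\begin{proof}
Let $F\in\cS$. The pairs in a perfect matching of the legs of $F\,\Omega_c$ are of three kinds. Summing over the pairs within $\Omega_c$ replaces $\Omega_c$ by $e^{a\Delta/2}\Omega_c$, which is $e^{ac^2\theta/48}\,\Omega_c$ by \eqref{eq:eigen}. Each remaining leg of $\Omega_c$ is then matched to a leg of $F$, with a factor $a$. Finally the remaining legs of $F$ are matched among themselves. With \eqref{eq:adjoint} this gives
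\[
\langle F\,\Omega_c\rangle_a
=e^{ac^2\theta/48}\,\langle\partial_{\Omega_{ac}}F\rangle_a
=e^{ac^2\theta/48}\,\langle F,\Omega_{ac}\,e^{as/2}\rangle .
\]
Now put $c=1/q$ and $a=-q/p$, and use \eqref{eq:BL}.
\end{proof}

\subsection{Flows}
Call a linear operator $L\colon\cS\to\cS$ \emph{admissible} if it is homogeneous of positive degree and $e^{\tau L}$ takes exponentials to exponentials for all $\tau\in\QQ$. Conjugation by $\partial_\Omega$ preserves admissibility.

\begin{lemma}\label{lem:flow}
Let $L$ be homogeneous of positive degree. Suppose that for every exponential $e^u$ we have $Le^u=\Psi(u)e^u$, where $\Psi(u)$ is a series of connected diagrams. Then $L$ is admissible.
\end{lemma}

\begin{proof}
The degree $k$ part of $\Psi(u)=e^{-u}Le^u$ is a polynomial in the parts of $u$ of degree less than $k$. So the equation $du_\tau/d\tau=\Psi(u_\tau)$, with $u_0=u$, can be solved degree by degree, and the solution is a series of connected diagrams. Both $e^{u_\tau}$ and $e^{\tau L}e^u$ solve $dF/d\tau=LF$ with the same initial value, so they are equal.
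\end{proof}

\subsection{From diagrams to knots}
The next proposition is the bridge to topology for all three theorems.

\begin{proposition}\label{prop:criterion}
Let $L$ be admissible, and let $\cY\subset\cB$ be a set containing $\Omega$ such that
\[
\langle LF,Y\rangle=0\qquad\text{for all $F\in\cS$ and $Y\in\cY$.}
\]
Let $K_0$ be a knot with $LF(K_0)\neq0$, and let $X$ be the lowest homogeneous part of $LF(K_0)$, of degree $d$. Then there is an additive Vassiliev invariant $v$ of order $d$, depending only on $X$, such that for every $N$ some knot $K$ has these properties:
\begin{enumerate}
\item $K$ and $K_0$ have the same Vassiliev invariants of order less than $d$, and $v(K)\ne v(K_0)$;
\item for all $Y\in\cY$, $\langle F(K),Y\rangle$ and $\langle F(K_0),Y\rangle$ agree up to degree $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $F_\tau=e^{\tau L}F(K_0)$ and $Z_\tau=\Upsilon F_\tau$. By hypothesis $\langle F_\tau,Y\rangle$ is independent of $\tau$ for each $Y\in\cY$. In particular $\langle F_\tau,\Omega\rangle=1$, by \eqref{eq:vacuum}. Thus $\partial_\Omega F_\tau$ is an exponential without legless components. It follows that $Z_\tau$ is grouplike, has no closed components, and has no part of degree $1$.

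Let $\mathcal P_k$ be the space of primitive elements of degree $k$ in $\cA$ without closed components. Taking logarithms with respect to connected sum, set
\[
y(\tau)=\log Z_\tau-\log Z(K_0)\in\prod_{k\ge2}\mathcal P_k .
\]
In each degree $y(\tau)$ is a polynomial in $\tau$ with rational coefficients and no constant term. Since $L$ raises degree,
\begin{equation}\label{eq:leading}
y(\tau)=\tau\,\Upsilon X+(\text{terms of degree greater than $d$}).
\end{equation}
Hence $\Upsilon X$ is a non-zero element of $\mathcal P_d$.

For a knot $J$ put $z(J)=\log Z(J)-\log Z(U)$, where $U$ is the unknot. This is an additive invariant. Choose a linear functional $w$ on $\mathcal P_d$ with $w(\Upsilon X)=1$, and let $v(J)$ be the value of $w$ on the degree $d$ part of $z(J)$.

Let $D=\max(d,2N)$, and consider the truncations of the $z(J)$ in the finite dimensional space $\mathcal P_2\oplus\dots\oplus\mathcal P_D$. They span this space, by Kontsevich's theorem \cite{Ko,BN}. They also form a subgroup of it, by Goussarov's theorem that knots form a group under connected sum modulo invariants of order at most $D$ \cite{Gu,Ha}. So they contain a lattice of full rank.

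If $\tau$ is a sufficiently divisible positive integer, the truncation of $y(\tau)$ lies in this lattice. Choose $J$ with $z(J)=y(\tau)$ up to degree $D$, and let $K=K_0\mathbin\# J$. Then $Z(K)=Z_\tau$ up to degree $D$. Now (1) follows from \eqref{eq:leading}, which gives $v(K)-v(K_0)=\tau$. Moreover $F(K)=F_\tau$ up to degree $2N$, so (2) follows from \eqref{eq:degree}.
\end{proof}

\section{The Homology Sphere Theorem}\label{sec:sphere}

\subsection{A connected vector field tangent to spheres}
Let $f$ be a connected strutless diagram with $n\geq2$ legs, and define
\[
V_f=(n-1)\,H_{\omega_4}(\nabla f)-3\,H_f(\nabla\omega_4).
\]
Every term of $V_f$ consists of $f$ and $\omega_4$ joined by one edge, so it is connected. It has $n+1$ ordinary legs. Therefore $\Div V_f$ is a sum of connected diagrams with $n$ legs, of degree $\deg f+2$. By \eqref{eq:euler},
\begin{equation}\label{eq:tangent}
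x\cdot V_f=3(n-1)\,\nabla\omega_4\cdot\nabla f-3(n-1)\,\nabla f\cdot\nabla\omega_4=0 .
\end{equation}

\begin{lemma}\label{lem:nonzero}
Let $n\ge6$ be even, let $j\ge0$, and let $f=t^j\omega_n$. Then $\Div V_f\neq0$.
\end{lemma}

\begin{proof}
We evaluate in $\fsl_3$, keeping the same letters for the resulting polynomials. A bubble acts there by a non-zero scalar, so $f$ is a non-zero multiple of $\tr(\ad x)^n$. Also $\omega_4=9s^2$, where $s=\tr x^2$. Hence
\[
\nabla\omega_4=36\,sx,
\qquad
H_{\omega_4}(W)=36\,sW+72\,(x\cdot W)\,x .
\]
Using $x\cdot\nabla f=nf$ and $H_f(x)=(n-1)\nabla f$, we find
\[
V_f=-72(n-1)\,(s\nabla f-nfx).
\]
Since $\dim\fsl_3=8$,
\[
\Div V_f=-72(n-1)\,\bigl(s\,\Delta f-n(n+6)f\bigr),
\]
where $\Delta$ is now the ordinary Laplacian.

On the unit sphere $S^7$ of the traceless Hermitian matrices, the last bracket is the spherical Laplacian of $f$. If it vanished, $f$ would be constant on $S^7$. But by \eqref{eq:roots}, the restriction of $f$ to the unit circle of the real Cartan plane is a non-zero multiple of
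\[
\sum_{i=0}^{5}\cos^n(\varphi+i\pi/3)
\]
for a suitable angular coordinate $\varphi$. As $n\ge6$ is even, $\cos^n\varphi$ has a non-zero Fourier coefficient at frequency $6$, and this coefficient survives in the sum. So $f$ is not constant on $S^7$.
\end{proof}

\subsection{Proof of the theorem}
Given $d\ge8$, take $f=t^{d-8}\omega_6$ and $V=V_f$. Define an operator $T$ on $\cS$ by
\[
TG=\Div(GV).
\]
It is homogeneous of degree $d$. By \eqref{eq:leibniz},
\[
Te^u=(\nabla u\cdot V+\Div V)\,e^u ,
\]
and the bracket is a series of connected diagrams. So $T$ is admissible by Lemma~\ref{lem:flow}, and hence so is
\[
L=\partial_\Omega^{-1}\circ T\circ\partial_\Omega .
\]

By Lemma~\ref{lem:parts} and \eqref{eq:tangent},
\[
a\,\langle TG\rangle_a=\langle G\,(x\cdot V)\rangle_a=0 .
\]
In each degree $\langle TG\rangle_a$ is a polynomial in $a$, so it vanishes for all $a$, including $a=0$. By \eqref{eq:adjoint} we conclude that
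\[
\langle LF,\Omega\,e^{as/2}\rangle=\langle T\partial_\Omega F\rangle_a=0
\qquad\text{for all $F\in\cS$ and $a\in\QQ$.}
\]
Thus we may take $\cY=\{\Omega\,e^{as/2}: a\in\QQ\}$ in Proposition~\ref{prop:criterion}.

For every knot $K_0$, the series $F(K_0)$ begins with $1$. So the lowest part of $LF(K_0)$ is $X=\partial_\Omega^{-1}\Div V$. This has degree $d$, does not depend on $K_0$, and is non-zero by Lemma~\ref{lem:nonzero}. The proposition now supplies $v$ and $K$. Part (2) of the theorem follows from Lemma~\ref{lem:surgery} with $p=\pm1$. \qed

\begin{remark}
The diagrams $f=t^{d-2-n}\omega_n$, for even $n$ with $6\le n\le d-2$, give divergences of degree $d$ with different numbers of legs. These span a subspace of dimension $\lfloor d/2\rfloor-3$, and the proof applies to any non-zero linear combination of the corresponding vector fields. So every additive invariant of order $d$ which is determined by the slopes $1/q$ has a weight system vanishing on this subspace.
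\end{remark}

\section{The Bounded Homology Theorem}\label{sec:bounded}

We now have to preserve the pairings with $\Omega_{1/p}\,e^{as/2}$ for $p=1,\dots,P$ simultaneously. To do this we find a connected vector field which annihilates all of these elements, and use its adjoint. Throughout this section, $m=P+2$.

\subsection{A connected determinant}
Fix even integers $n\ge m$ and $n_1,\dots,n_m\ge2$, and abbreviate $H_{\omega_{n_i}}$ to $H_i$. For vector fields $W_1,\dots,W_m$, let $\omega_n[W_1,\dots,W_m]\in\cB$ be the sum over all ways of gluing their tips to distinct legs of $\omega_n$. Define
\[
\kappa(W_1,\dots,W_m)=\sum_{\sigma\in S_m}\sgn(\sigma)\;
\omega_n\bigl[H_1(W_{\sigma(1)}),\dots,H_m(W_{\sigma(m)})\bigr].
\]
This operation is multilinear and alternating. If the $W_i$ are connected, so is the result.

\begin{lemma}\label{lem:kappa}
The integers $n,n_1,\dots,n_m$ can be chosen so that
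\[
h=\kappa(\nabla s,\nabla\omega_4,\nabla\omega_6,\dots,\nabla\omega_{2m})
\]
satisfies $\langle h,h\rangle\ne0$.
\end{lemma}

\begin{proof}
By Section~\ref{sec:lie}, it is enough to make $h$ evaluate to a non-zero polynomial on $\fsl_M$, where $M=2m$. Choose a real $x\in\frakh$ for which the numbers $\alpha(x)^2$, $\alpha>0$, are non-zero and distinct. Let $u_1,\dots,u_m\in\frakh$ be the values at $x$ of the $m$ gradients in the statement.

Write $\pi_k=\tr x^k$. Then $s=\pi_2$, and $\omega_{2k}$ is $2M\pi_{2k}$ plus a polynomial in the $\pi_i$ with $i<2k$. The gradients of $\pi_2,\dots,\pi_M$ are linearly independent at a regular point. Hence $u_1,\dots,u_m$ are linearly independent.

The Hessian of an invariant polynomial at $x$ preserves $\frakh$, so the whole computation takes place in $\frakh$. Identify $\frakh$ with its dual. Differentiating \eqref{eq:roots} gives, up to non-zero constants,
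\[
H_i(u)=\sum_{\beta>0}\beta(x)^{n_i-2}\,\beta(u)\,\beta,
\qquad
\omega_n[w_1,\dots,w_m]=\sum_{\alpha>0}\alpha(x)^{n-m}\prod_i\alpha(w_i).
\]
Thus $h(x)$ is a non-zero multiple of
\[
\sum_{\alpha,\beta_1,\dots,\beta_m>0}
\alpha(x)^{n-m}\prod_i\beta_i(x)^{n_i-2}\;
\prod_i(\alpha,\beta_i)\;\det\bigl(\beta_i(u_j)\bigr).
\]

Suppose that this vanishes for all choices of $n,n_1,\dots,n_m$. Applying the Vandermonde argument to each exponent in turn, we get
\[
\prod_i(\alpha,\beta_i)\;\det\bigl(\beta_i(u_j)\bigr)=0
\]
for all positive roots $\alpha,\beta_1,\dots,\beta_m$. Take $\alpha=e_1-e_2$, and let the $\beta_i$ range over the roots $e_1-e_k$, for $2\le k\le M$. None of these roots is orthogonal to $\alpha$, and they form a basis of $\frakh^*$. So all $m\times m$ minors of the $u_j$ in the dual basis vanish. This contradicts the independence of the $u_j$.
\end{proof}

From now on we fix $\kappa$ and $h$ as in the lemma.

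\subsection{The vector field}
For $1\le p\le P$ put
\[
\phi_p=\log\Omega_{1/p}-b_2\,p^{-2}\omega_2=\sum_{k\ge2}b_{2k}\,p^{-2k}\omega_{2k}.
\]
The $P\times P$ matrix $(b_{2k}\,p^{-2k})$, with $2\le k\le m-1$, is a Vandermonde matrix with rescaled rows and columns, so it is invertible. Therefore the span of the $\phi_p$ has a basis $f_2,\dots,f_{m-1}$ of the form
\[
f_k=\omega_{2k}+(\text{wheels with at least $2m$ legs}).
\]
Let
\[
V=\kappa(\nabla s,\nabla f_2,\dots,\nabla f_{m-1},\,\cdot\,)
\]
be the vector field whose tip is the unfilled last slot of $\kappa$. Each term of $V$ is a tree of $1+m+(m-2)$ wheels. It is therefore connected, with first Betti number $\ell=2m-1$.

\begin{lemma}\label{lem:annihilate}
For $1\le p\le P$ and $a\in\QQ$ we have $V\cdot\nabla\bigl(\Omega_{1/p}\,e^{as/2}\bigr)=0$. Moreover, $V\cdot\nabla\omega_{2m}$ is the sum of $h$ and terms with more legs than $h$.
\end{lemma}

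\begin{proof}
Since $\kappa$ is alternating, $V\cdot\nabla s=0$ and $V\cdot\nabla f_k=0$ for all $k$. Hence $V\cdot\nabla\phi_p=0$.

The element $V\cdot\nabla\omega_2$ is obtained from $V\cdot\nabla s$ by inserting a bubble into one edge of each term. By Section~\ref{sec:vogel} it equals $2t\,(V\cdot\nabla s)$, which is $0$.

So the derivation $V\cdot\nabla$ annihilates $\log\Omega_{1/p}+as/2$, and therefore its exponential. The second statement follows from the form of the $f_k$.
\end{proof}

\subsection{The adjoint operator. Proof of the theorem}
For $F\in\cS$, let $LF$ be the sum over all ways of gluing every ordinary leg of $V$ to a leg of $F$, the tip of $V$ then being made an ordinary leg. For a given diagram $F$ only finitely many terms of $V$ contribute. Listing the gluings on the two sides shows that
\begin{equation}\label{eq:transpose}
\langle LF,Y\rangle=\langle F,V\cdot\nabla Y\rangle
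\qquad\text{for all $Y\in\cB$.}
\end{equation}

A term of $V$ with $k$ ordinary legs has $2\ell+k-1$ trivalent vertices. Gluing it to $F$ adds these vertices, removes $k$ legs and adds one leg. So $L$ is homogeneous of degree $\ell$.

In a term of $Le^u$, the components of $e^u$ which are glued to $V$ merge with it into a single component, and the others are left alone. Thus $Le^u=\Psi(u)e^u$, where $\Psi(u)$ is the sum of the connected terms. By Lemma~\ref{lem:flow}, $L$ is admissible.

Let
\[
\cY=\{\Omega_{1/p}\,e^{as/2}: 1\le p\le P,\ a\in\QQ\}.
\]
This set contains $\Omega$. By \eqref{eq:transpose} and Lemma~\ref{lem:annihilate}, $\langle LF,Y\rangle=0$ for all $Y\in\cY$.

It remains to find a knot $K_0$ with $LF(K_0)\neq0$. By \eqref{eq:transpose} and Lemmas~\ref{lem:annihilate} and~\ref{lem:kappa},
\[
\langle Lh,\omega_{2m}\rangle=\langle h,V\cdot\nabla\omega_{2m}\rangle=\langle h,h\rangle\ne0 .
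\]
So $L$ is not the zero operator on $\cS$. By Kontsevich's theorem, up to any given degree the elements $\chi^{-1}Z(K)$ span the strutless diagrams without closed components. Hence, up to any given degree, the elements $F(K)$ generate $\cS$ as an $\cA(\emptyset)$-module. Since $L$ is homogeneous and $\cA(\emptyset)$-linear, it cannot annihilate all of them.

Proposition~\ref{prop:criterion} now gives an additive Vassiliev invariant $v$ and, for every $N$, a knot $K$ with $v(K)\neq v(K_0)$. By Lemma~\ref{lem:surgery}, the manifolds $K(p/q)$ and $K_0(p/q)$ have the same LMO invariant up to degree $N$ whenever $1\le|p|\le P$. \qed

\section{From surgeries to splices}\label{sec:splice}

Let $J$ be a knot in a homology sphere. The splicing formula of Massuyeau and Moussard \cite{MM} shows that there is a \emph{strutless} series $Y_J\in\cS$, independent of $K$, such that the LMO invariant of the splice of $K$ and $J$ is $\langle F(K),Y_J\rangle$. Up to signs and a factor in $\cA(\emptyset)$, the series $Y_J$ is the wheeled invariant of $J$. So it suffices to find an admissible operator whose image is orthogonal to all of $\cS$.

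Let $r\in\Lambda$ be Vogel's element from Section~\ref{sec:vogel}, and put
\[
\rho=r\,\omega_2 .
\]
This is a sum of connected diagrams with two legs, of degree $17$. Gluing its legs together gives $r\theta\ne0$, so $\rho\neq0$. The following is the observation used in \cite{PM}.

\begin{lemma}\label{lem:rho}
For all $F,Y\in\cS$ we have $\langle\rho F,Y\rangle=0$.
\end{lemma}

\begin{proof}
In any gluing, a leg of $\rho$ is joined to a leg of $Y$. As $Y$ is strutless, the resulting component has a trivalent vertex outside $\rho$. This component is therefore obtained by inserting $\rho$ into an edge of a connected diagram $D$ which has a trivalent vertex. It equals $2tr\,D$, and $tr=0$.
\end{proof}

\begin{proof}[Proof of the Splicing Theorem]
Let $L$ be multiplication by $\rho$. It is admissible, since $e^{\tau L}e^u=e^{u+\tau\rho}$. By Lemma~\ref{lem:rho} we may take $\cY=\cS$ in Proposition~\ref{prop:criterion}. For every knot $K_0$, the lowest part of $LF(K_0)$ is $\rho$. The proposition and the splicing formula complete the proof.
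\end{proof}

\begin{remark}
This deformation is visible to surgery, because $\langle\rho\rangle_a=a\,r\theta\neq0$. The Splicing Theorem and the two surgery theorems therefore need different operators.
\end{remark}

\end{document}
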